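\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Infinitely Many Vanishing Quintic Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the elliptic curve $y^2+xy+y=x^3-x-2$ gains rank in infinitely many cyclic quintic fields. This gives the first curve for which $L(E,\chi,1)=0$ for infinitely many Dirichlet characters of order 5, as conjectured by David, Fearnley and Kisilevsky. We also find curves with infinitely many vanishing twists of orders 8, 10 and 12. For orders 8 and 12 there are far more of them than the Mazur--Rubin heuristic predicts.
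\end{abstract}

\maketitle

In \cite{dfk}, David, Fearnley and Kisilevsky used random matrices to predict how often the twists of a fixed elliptic curve $E/\Q$ vanish at the central point. Counting primitive Dirichlet characters, put
\begin{equation*}
N_{E,d}(X)=\#\{\chi \textrm{ of order } d \textrm{ and conductor at most } X : L(E,\chi,1)=0\}.
\end{equation*}
Their Conjecture 1.2 says that $N_{E,3}(X)=X^{1/2+o(1)}$, that $N_{E,5}(X)$ is unbounded but $O(X^\epsilon)$, and that $N_{E,d}(X)$ is bounded for primes $d\geq 7$. Mazur and Rubin \cite{mr} reached compatible predictions from the statistics of modular symbols, and conjectured that only finitely many even characters with $\varphi(d)>4$ give vanishing twists. The orders with $\varphi(d)=4$, namely $5,8,10$ and $12$, are therefore the borderline ones.

The known constructions stop below this borderline. Fearnley, Kisilevsky and Kuwata \cite{fkk} found infinitely many vanishing cubic twists whenever $E$ has at least six rational points. Kuwata \cite{kuwata} studied cyclic quartic fields, and Kisilevsky and Kuwata \cite{kk} found infinitely many vanishing sextic twists for every $E$. As far as we know, $N_{E,d}(X)$ has not been shown to be unbounded for any $E/\Q$ and any $d$ with $\varphi(d)>2$.

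Here we give examples for all four borderline orders. The main result is that $N_{E,5}(X)$ is unbounded for the curve
\begin{equation} \label{curve}
E_{50}:\ y^2+xy+y=x^3-x-2
\end{equation}
of conductor 50. This proves the unboundedness in the quintic conjecture for one isogeny class; we prove nothing about it for other curves, and we give no upper bounds. As in \cite{fkk} and \cite{kk}, we look for rational points on the quotient of a variety by a cyclic group. The first three sections do this with pairs of points on Bring's curve. The fourth treats orders 8 and 12, where we get $\gg X^{1/2}$ vanishing twists. The last contains examples, order 10, and the consequences for the predictions of \cite{mr}.

We pass from points to $L$-values by Kato's theorem \cite[Corollary 14.3]{kato}, which applies to every $E/\Q$ by \cite{bcdt}: if $K/\Q$ is abelian and a character $\chi$ of $\Gal(K/\Q)$ occurs in $E(K)\otimes\C$, then $L(E,\chi,1)=0$. The representation $E(K)\otimes\C$ is defined over $\Q$, so when $K$ is cyclic and one faithful character occurs, they all do. We also use the consequence of Northcott's theorem that an abelian variety over $\Q$ has only finitely many torsion points of bounded degree.

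\section{The Pairs} \label{pairs}

Bring's curve $C\subset\mathbb{P}^4$ has coordinates $x_i$, indexed by $i\in\Z/5\Z$, and equations
\begin{equation*}
\sum x_i=\sum x_i^2=\sum x_i^3=0.
\end{equation*}
It is a smooth canonical curve of genus 4 in the hyperplane $\sum x_i=0$, so it is not hyperelliptic. Let $J$ be its Jacobian and let $\sigma$ be the automorphism $(\sigma x)_i=x_{i-1}$, which has order 5 and is defined over $\Q$.

Fix a primitive fifth root of unity $\zeta$ and set
\begin{equation*}
z_j=\sum_i \zeta^{ij}x_i, \qquad m_j=z_j^2z_{3j} \qquad (j\in\Z/5\Z).
\end{equation*}
Then $\sigma$ multiplies $z_j$ by $\zeta^j$ and fixes $m_j$. The equations of $C$ become
\begin{equation*}
z_0=0,\qquad z_1z_4+z_2z_3=0,\qquad m_1+m_2+m_3+m_4=0.
\end{equation*}
Solving them, we see that the points of $C$ with $z_1z_2z_3z_4\neq0$ are exactly
\begin{equation} \label{param}
(z_1:z_2:z_3:z_4)=(1:v:uv^2:-uv^3),\qquad v^5=\frac{u+1}{u^2(u-1)},\quad u\neq0,\pm1.
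\end{equation}
The action of $\sigma$ is $(u,v)\mapsto(u,\zeta v)$, and
\begin{equation} \label{mratio}
(m_1:m_2:m_3:m_4)=\bigl(u(u-1):u-1:-u(u+1):u+1\bigr).
\end{equation}
In particular $C/\langle\sigma\rangle$ has genus 0. The decomposition of $J$ is classical (see \cite{rr} for the complex picture), but we need it over $\Q$ and include a proof.

\begin{lemma} \label{jacobian}
The endomorphism $1-\sigma$ of $J$ is an isogeny, and $J$ is isogenous over $\Q$ to $E_{50}^4$.
\end{lemma}
\begin{proof}
Since $C/\langle\sigma\rangle$ has genus 0, no nonzero regular differential on $C$ is fixed by $\sigma$. This gives the first claim. It also shows that the four-dimensional $\Q$-vector space $H^0(C,\Omega^1)$ is a simple $\Q[\sigma]$-module.

Let $s_1,s_2,s_3$ be the elementary symmetric functions of $x_0,x_1,x_2$. Eliminating $x_3$ and $x_4$ from the equations of $C$ leaves the plane cubic $s_1^3-2s_1s_2+s_3=0$. On it, the functions
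\begin{equation*}
s=-\frac{x_0+x_1+x_2}{2x_0+2x_1+x_2},\qquad w=\frac{x_1-x_0}{2x_0+2x_1+x_2}
\end{equation*}
satisfy $w^2=20s^3+25s^2+10s+1$. The substitution $x=5s+2$, $2y+x+1=5w$ turns this into Equation \ref{curve}. So we have a nonconstant map $\pi:C\to E_{50}$ over $\Q$. By simplicity, the pullbacks of an invariant differential under $\pi,\pi\sigma,\pi\sigma^2,\pi\sigma^3$ form a basis of $H^0(C,\Omega^1)$. These four maps therefore induce an isogeny $J\to E_{50}^4$.
\end{proof}

It is now tempting to take fibers of $C\to C/\langle\sigma\rangle$ above rational points. This works over $\Q(i)$, where $C$ has the point $(0:1:i:-1:-i)$. That observation is not ours; to our recollection it appears in lectures of Mazur on his work with Rubin. Over $\Q$ it fails. The curve $C$ has no real points, and neither does its quotient by a group of odd order. Our remedy is to use two points of $C$ at a time.

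Let $P,P'\in C(\Qbar)$ have coordinate vectors $x,x'$, and use primes for quantities computed from $x'$. Write $[ij]=m_im_j'-m_jm_i'$ and put
\begin{equation*}
H(x,x')=[31]+[24].
\end{equation*}
For $e=(e_1,e_2,e_3,e_4)\in\Qbar^4$ and $h\in\Qbar$, we say that $(P,P')$ has \emph{type} $(e,h)$ if the coordinate vectors can be chosen so that
\begin{equation*}
z_jz'_{-j}=e_j\quad(1\leq j\leq4),\qquad H(x,x')=h.
\end{equation*}
Applying $\sigma$ to both points preserves the type. Interchanging the points replaces $e_j$ by $e_{-j}$ and $h$ by $-h$.

The function $H$ is defined over $\Q$, although it is written in terms of $\zeta$. Indeed, $\sum_j[ij]=0$ on $C\times C$ for each $i$. Adding these relations for $i=1$ and $i=4$ gives $[31]+[24]=[12]+[43]$, which says that $H$ is unchanged when all indices are doubled. Now suppose $g\in\Gal(\Qbar/\Q)$ sends $\zeta$ to $\zeta^k$. Then $g(z_j(x))=z_{jk}(gx)$, and $k$ is a power of 2 modulo 5, so
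\begin{equation} \label{galois}
z_{jk}(gx)\,z_{-jk}(gx')=g(z_jz'_{-j}),\qquad H(gx,gx')=g(H(x,x')).
\end{equation}

\begin{lemma} \label{fiber}
Suppose that $e_1e_4=e_2e_3=N\neq0$, and put
\begin{equation*}
(f_1,f_2,f_3,f_4)=(-e_4^2e_2,\ e_3^2e_4,\ e_2^2e_1,\ -e_1^2e_3).
\end{equation*}
Assume that $f_1\neq f_2$, that $f_1\neq f_3$, and that
\begin{equation*}
h^2=(f_1+f_2+f_3+f_4)^2-16N^3.
\end{equation*}
Then there are exactly five pairs of type $(e,h)$, and $\sigma$ permutes them cyclically.
\end{lemma}
\begin{proof}
Since no $e_j$ is zero, $P$ must be one of the points in Equation \ref{param}. Given such a point, $x'$ is determined by $z_0'=0$ and $z'_{-j}=e_j/z_j$. We must decide when $x'$ lies on $C$ and $H(x,x')=h$.

Put $n=z_1z_4=-z_2z_3$. Then $z_1'z_4'+z_2'z_3'=N/n-N/n=0$, so the quadratic equation always holds. We have $m_1m_4=-n^3$ and $m_2m_3=n^3$, whence
\begin{equation*}
m_j'=\frac{e_{-j}^2e_{-3j}}{m_{-j}}=\frac{f_jm_j}{n^3}.
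\end{equation*}
By Equation \ref{mratio}, the cubic equation $\sum m_j'=0$ is equivalent to
\begin{equation} \label{quadratic}
c_2u^2+c_1u+c_0=0,
\end{equation}
where $c_2=f_1-f_3$, $c_1=f_2+f_4-f_1-f_3$ and $c_0=f_4-f_2$. Since $f_1f_4=f_2f_3=N^3$, the discriminant is
\begin{equation*}
c_1^2-4c_2c_0=\Bigl(\sum f_j\Bigr)^2-8(f_1f_4+f_2f_3)=h^2.
\end{equation*}
When Equation \ref{quadratic} holds, we also have
\begin{equation*}
H(x,x')=\frac{c_2m_1m_3+c_0m_2m_4}{n^3}=c_2u-\frac{c_0}{u}=2c_2u+c_1.
\end{equation*}
As $c_2\neq0$, the two requirements together say exactly that $u=(h-c_1)/(2c_2)$.

At $u=0,1,-1$ the left side of Equation \ref{quadratic} equals $f_4-f_2$, $2(f_4-f_3)$ and $2(f_1-f_2)$. Our hypotheses and the relation $f_1f_4=f_2f_3\neq0$ show that none of these is zero. So our value of $u$ is allowed in Equation \ref{param}, and the five choices of $v$ give the five pairs.
\end{proof}

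\section{The Parameter Curve}

We apply Lemma \ref{fiber} along one conic in the quadric $e_1e_4=e_2e_3$. Normalize $\sqrt5=\zeta-\zeta^2-\zeta^3+\zeta^4$, and define polynomials in $\theta$ by
\begin{equation} \label{conic}
e_j(\theta)=-5\theta^2+\Bigl(\frac{j}{5}\Bigr)\sqrt5\,\bigl(1-2(\zeta^j-\zeta^{-j})\theta\bigr)\qquad(1\leq j\leq 4),
\end{equation}
where $(\frac j5)$ is the Legendre symbol. If $g\zeta=\zeta^k$, then $g\sqrt5=(\frac k5)\sqrt5$. Therefore
\begin{equation} \label{symmetry}
e_{-j}(\theta)=e_j(-\theta),\qquad g(e_j(\theta))=e_{jk}(g\theta).
\end{equation}

To compute $N$ and $\sum f_j$, put $\xi=\zeta-\zeta^4$ and $\xi'=\zeta^2-\zeta^3$. These satisfy $\xi^2+\xi'^2=-5$ and $\xi^2-\xi'^2=\xi\xi'=-\sqrt5$. We have
\begin{equation*}
(e_1,e_2,e_3,e_4)=\sqrt5\,(\alpha-\lambda,\ \beta+\lambda',\ \beta-\lambda',\ \alpha+\lambda),
\end{equation*}
with $\alpha=1-\sqrt5\theta^2$, $\beta=-1-\sqrt5\theta^2$, $\lambda=2\xi\theta$ and $\lambda'=2\xi'\theta$. Hence
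\begin{equation*}
e_1e_4=e_2e_3=N=5(5\theta^4+10\theta^2+1)
\end{equation*}
and
\begin{align*}
-\frac{f_1+f_2+f_3+f_4}{5\sqrt5}
&=2\alpha\beta(\alpha-\beta)+2(\beta\lambda^2-\alpha\lambda'^2)+4(\alpha+\beta)\lambda\lambda'\\
&=(20\theta^4-4)+(40\theta^4+40\theta^2)+160\theta^4\\
&=4(55\theta^4+10\theta^2-1).
\end{align*}
Set $t=-\theta^2$. The identity
\begin{equation*}
(55t^2-10t-1)^2-(5t^2-10t+1)^3=-25t(t+1)^2(5t^3-40t^2+17t-2)
\end{equation*}
now gives
\begin{equation} \label{factor}
\Bigl(\sum f_j\Bigr)^2-16N^3=\bigl(100\,\theta(1-\theta^2)\bigr)^2\,(25t^3-200t^2+85t-10).
\end{equation}

Although nothing below depends on it, we should explain the choice in Equation \ref{conic}. Lemma \ref{fiber} presents $(C\times C)/\langle\sigma\rangle$, birationally, as a double cover of a quadric. Interchanging $P$ and $P'$ preserves every plane in the pencil spanned by $e_1-e_4$ and $e_2-e_3$. Above a general plane of this pencil we get, after dividing by the interchange, a curve of genus 2. But the pairs $(P,\sigma^{\pm1}P)$ are contracted to two singular points of the branch curve, and we have chosen the plane through these points. They are $\theta=\pm1$. They account for the factor $(1-\theta^2)^2$ in Equation \ref{factor}, which lowers the genus to 1.

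What remains is the elliptic curve
\begin{equation*}
\Gamma:\ Y^2=25t^3-200t^2+85t-10.
\end{equation*}

\begin{lemma} \label{gamma}
The group $\Gamma(\Q)$ is infinite, and $\Gamma$ is not isogenous to $E_{50}$ over $\Qbar$.
\end{lemma}
\begin{proof}
The point $(t,Y)=(11,100)$ lies on $\Gamma$. Multiplying both coordinates by 25 gives the point $(275,2500)$ on the integral model $y^2=x^3-200x^2+2125x-6250$. The tangent there has slope $119/5$, so twice this point has $x=5411/25$. By the Nagell--Lutz theorem it has infinite order.

We have $j(\Gamma)=-269^3/22$ and $j(E_{50})=-25/2$. Thus $E_{50}$ has potentially good reduction at 11 and $\Gamma$ does not. This property is invariant under isogeny.
\end{proof}

Call an affine point $R=(t,Y)\in\Gamma(\Qbar)$ \emph{good} if $N$, $f_1-f_2$ and $f_1-f_3$ are nonzero at both square roots $\theta$ of $-t$. The leading terms of $f_1,f_2,f_3$ are $125\theta^6,-125\theta^6,-125\theta^6$, so all but finitely many points are good. For good $R$, choose $\theta$ and let $\mathcal{D}(R)$ be the set of divisors $P+P'$ on $C$ for which $(P,P')$ has type
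\begin{equation} \label{type}
\bigl(e(\theta),\ 100\,\theta(1-\theta^2)Y\bigr).
\end{equation}

\begin{lemma} \label{divisors}
The set $\mathcal{D}(R)$ is independent of the choice of $\theta$, and consists of five divisors permuted cyclically by $\sigma$. For $g\in\Gal(\Qbar/\Q)$ we have $g\mathcal{D}(R)=\mathcal{D}(gR)$. A given divisor belongs to $\mathcal{D}(R)$ for only finitely many $R$.
\end{lemma}
\begin{proof}
By Equation \ref{symmetry}, changing the sign of $\theta$ has the same effect on the type as interchanging $P$ and $P'$. So it does not change the divisors. By Equation \ref{factor} and Lemma \ref{fiber}, they form one orbit under $\sigma$. If $\sigma$ fixed $P+P'$, it would fix $P$ because its order is odd, and this is impossible by Equation \ref{param}. So the orbit has five elements.

Equations \ref{galois} and \ref{symmetry} show that $g$ carries a pair of the type in Equation \ref{type} to a pair of the corresponding type for $(g\theta,gY)$. This is the second claim. Finally, an ordered pair determines $e_1(\theta)/e_2(\theta)$. This rational function is not constant, since it equals $-1$ at $0$ and $1$ at $\infty$. So the pair determines $\theta$, and hence $R$, up to finitely many choices.
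\end{proof}

\section{The Fields and the Rank}

Let $R\in\Gamma(\Q)$ be good, and choose $D_R\in\mathcal{D}(R)$. By Lemma \ref{divisors}, for each $g\in\Gal(\Qbar/\Q)$ there is a unique $\kappa(g)\in\Z/5\Z$ with
\begin{equation*}
gD_R=\sigma^{\kappa(g)}D_R.
\end{equation*}
Since $\sigma$ is defined over $\Q$, the map $\kappa$ is a homomorphism. The field of definition $K_R$ of $D_R$ is cut out by $\kappa$, so it is either $\Q$ or a cyclic quintic field. We have to show that these fields vary, and that they carry new points.

For both purposes we use the morphism
\begin{equation*}
\phi:\Sym^2C\to J,\qquad \phi(D)=[D-\sigma D].
\end{equation*}
Its fibers are finite. Indeed, if $\phi(D)=\phi(D')$, then $[D-D']$ lies in the kernel of $1-\sigma$, which is finite by Lemma \ref{jacobian}. And distinct effective divisors of degree 2 are never linearly equivalent, because $C$ is not hyperelliptic.

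\begin{lemma} \label{vary}
For any number field $K$, only finitely many good $R\in\Gamma(\Q)$ have $K_R\subseteq K$.
\end{lemma}
\begin{proof}
Let $Z\subset\Gamma\times\Sym^2C$ be the set of all $(R,D)$ over $\Qbar$ with $R$ good and $D\in\mathcal{D}(R)$. It is constructible, and by Lemma \ref{divisors} both of its projections have finite fibers. So its closure has dimension 1.

Suppose the lemma is false. Then some irreducible component of this closure contains infinitely many $K$-rational points of $Z$. Its normalization $Z_0$ is a curve over $K$ with infinitely many rational points, so it has genus at most 1 by Faltings' theorem \cite{faltings}. Both projections are nonconstant on $Z_0$. The first shows that $Z_0$ has genus 1 and is isogenous to $\Gamma$ over $\Qbar$. The second, followed by $\phi$ and the isogeny of Lemma \ref{jacobian}, is a nonconstant map $Z_0\to E_{50}^4$. So $Z_0$ is also isogenous to $E_{50}$, contrary to Lemma \ref{gamma}.
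\end{proof}

Since $\Gamma(\Q)$ is infinite, there are infinitely many distinct fields $K_R$, and $K_R\neq\Q$ with finitely many exceptions. Put $Q_R=\phi(D_R)\in J(K_R)$. The map $R\mapsto Q_R$ has finite fibers, and $J$ has only finitely many torsion points of degree at most 5. So $Q_R$ has infinite order with finitely many exceptions. When $K_R\neq\Q$, its trace to $\Q$ is
\begin{equation*}
\sum_{i=0}^4[\sigma^iD_R-\sigma^{i+1}D_R]=0.
\end{equation*}
Apply the isogeny $J\to E_{50}^4$, which is defined over $\Q$. At least one coordinate of the image of $Q_R$ is a point of $E_{50}(K_R)$ with infinite order and trace zero. Hence a nontrivial character of $\Gal(K_R/\Q)$ occurs in $E_{50}(K_R)\otimes\C$, and so all four of them do. With Kato's theorem, this establishes our main result.

\begin{theorem} \label{quintic}
Let $E$ be the elliptic curve $y^2+xy+y=x^3-x-2$. There are infinitely many cyclic quintic fields $K$ with
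\begin{equation*}
\rank E(K)\geq\rank E(\Q)+4.
\end{equation*}
For each of them, $L(E,\chi,1)=0$ for all four nontrivial characters $\chi$ of $\Gal(K/\Q)$. In particular, $N_{E,5}(X)\to\infty$.
\end{theorem}

\section{The Conics} \label{conics}

For orders 8 and 12 the parameter curves are conics, and we can write the points down directly. Both constructions begin with the usual cyclic quartic field. Let $c,s\in\Q^\times$ with $1+s^2$ not a square, and put $T=c/\sqrt{1+s^2}$. Then
\begin{equation} \label{norm}
(c+T)(c-T)=s^2T^2,
\end{equation}
which is not a square in $\Q$. So $U=\sqrt{c+T}$ has degree 4. With $U'=sT/U$, the field $L=\Q(U)$ has an automorphism of order 4 given by
\begin{equation*}
T\mapsto-T,\qquad U\mapsto U'\mapsto-U.
\end{equation*}
It is totally real when $c>0$.

For order 12, let $E$ be $y^2=x^3+Ax+B$ with $AB\neq0$. Let $(r,s)$ be a rational point on the conic
\begin{equation} \label{conic12}
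B^2(r^2+27)+4A^3(s^2+1)=0
\end{equation}
with $1+s^2$ not a square, and take $c=B$. The polynomial
\begin{equation} \label{cubic}
\eta^3-A\eta^2-T^2\in\Q[\eta]
\end{equation}
has discriminant $-4A^3T^2-27T^4=r^2T^4$. Assume for now that it is irreducible, and let $\eta$ be a root. Then $K=L(\eta)$ is cyclic of degree 12. Since $x=T/\eta$ satisfies $x^3+Ax=T$, the point
\begin{equation*}
P=(T/\eta,\ U)
\end{equation*}
lies on $E$, and its coordinates generate $K$. Let $\gamma$ generate $\Gal(K/\Q)$. Then $\gamma^6P=-P$. Also $P+\gamma^4P+\gamma^8P=0$, because these are the three points of $E$ on the line $y=U$. A character that contributes to $P\otimes1$ therefore has $\chi(\gamma)^6=-1$ and $\chi(\gamma)^4\neq1$, so it has order 12. If $B>0$, then $K$ is totally real.

For order 8, let $E$ be $y^2=x(x^2+ax+b)$ with $a\neq0$, and put $\mu=8b/a^2-1$. Replacing $(x,y)$ by $(-a(x+2)/4,\ ay/8)$ gives the model
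\begin{equation*}
y^2=-a(x+2)(x^2-2+2\mu).
\end{equation*}
Let $(r,s)$ be a rational point on the conic
\begin{equation} \label{conic8}
r^2+2=2\mu^2(s^2+1)
\end{equation}
with $1+s^2$ not a square. This forces $r\mu\neq0$. Take $c=2$, so that $U^2+U'^2=4$, and define
\begin{equation*}
P=(U,V),\qquad V^2=-a(2+U)(2\mu+T),\qquad K=L(V).
\end{equation*}
We have the two identities
\begin{equation} \label{identities}
(2+U)(2+U')=\tfrac12(2+U+U')^2,\qquad(2\mu+T)(2\mu-T)=\tfrac12r^2T^2.
\end{equation}
Extend the automorphism $U\mapsto U'$ of $L$ to an automorphism $\gamma$ of $\Qbar$. Equation \ref{identities} gives
\begin{equation*}
V\cdot\gamma V=\varepsilon,\qquad\textrm{where }\varepsilon=\pm\tfrac12arT(2+U+U')\in L^\times.
\end{equation*}
So $K$ is Galois over $\Q$. Moreover $\varepsilon\cdot\gamma^2\varepsilon=-\frac12a^2r^2T^2UU'$, and $\gamma$ changes the sign of this number. Thus
\begin{equation*}
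\frac{\gamma^4V}{V}=\frac{\gamma\varepsilon\cdot\gamma^3\varepsilon}{\varepsilon\cdot\gamma^2\varepsilon}=-1.
\end{equation*}
It follows that $K=\Q(P)$ is cyclic of degree 8 and that $\gamma^4P=-P$. Only characters of order 8 contribute to $P\otimes1$. Since $|U|<2$ and $|T|<2|\mu|$, the field $K$ is totally real when $a\mu<0$.

To count these fields we follow \cite{kk} in using a theorem of Stewart and Top \cite[Theorem 1]{st}. The case we need is this. Let $\Phi$ be an integral binary quartic form with nonzero discriminant, and let $w^2$ be the largest square dividing all its values. Then there are $\gg X^{1/2}$ squarefree integers $\delta$ with $|\delta|\leq X$ for which $\delta w^2$ is a value of $\Phi$.

\begin{theorem} \label{many}
Let $E$ be an elliptic curve over $\Q$.
\begin{enumerate}
\item If $E$ is $y^2=x^3+Ax+B$ with $AB\neq0$, and Conic \ref{conic12} has a rational point, then $N_{E,12}(X)\gg X^{1/2}$. If $B>0$, the bound holds for even characters.
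\item If $E$ is $y^2=x(x^2+ax+b)$ with $a\neq0$, and Conic \ref{conic8} has a rational point, then $N_{E,8}(X)\gg X^{1/2}$. If $a\mu<0$, the bound holds for even characters.
\end{enumerate}
\end{theorem}
\begin{proof}
Both conics are smooth: in the first case $AB(4A^3+27B^2)\neq0$, and in the second $\mu\neq0,\pm1$. Parametrize the conic so that $s=p(m,n)/q(m,n)$, with $p$ and $q$ coprime integral binary quadratic forms, and put $\Phi=p^2+q^2$. The zeros of $\Phi$ are the four distinct points with $s^2=-1$ and $r^2=-27$ or $r^2=-2$. So $\Phi$ has nonzero discriminant.

Let $S$ be a finite set of primes containing the divisors of $6w$ and of the resultant of $p$ and $q$. Enlarge it so that $A$ and $B$, or $a$ and $\mu$, are units outside $S$. For each squarefree $\delta>1$ supplied by the theorem of Stewart and Top, choose $(m,n)$ with $\Phi(m,n)=\delta w^2$. Then $q(m,n)\neq0$, and
\begin{equation*}
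T^2=\frac{c^2q(m,n)^2}{\delta w^2},\qquad\Q(T)=\Q(\sqrt\delta).
\end{equation*}
After discarding finitely many $\delta$, we may assume that $\delta$ has a prime factor $\ell\notin S$. This prime divides $\Phi(m,n)$ exactly once, so it does not divide $q(m,n)$, and $T^2$ has valuation $-1$ at $\ell$. In the first case, the Newton polygon then shows that Polynomial \ref{cubic} is irreducible. In both cases we obtain a cyclic field $K$ of degree $d=12$ or $8$, with quadratic subfield $\Q(\sqrt\delta)$, and a point $P$ with $\Q(P)=K$.

Now let $\ell\notin S$ be a prime not dividing $\delta$. We claim that it is unramified in $K$. It is unramified in $\Q(T)$, and $T$ is integral at $\ell$. We use the following remark: if two integral elements have a unit as their sum and their product has even valuation, then each has even valuation. By Equation \ref{norm} this applies to $c\pm T$, so $\ell$ is unramified in $L$. For $d=12$, Polynomial \ref{cubic} is not a cube modulo $\ell$, since its linear coefficient is zero and its quadratic coefficient is a unit. So $\ell$ is not totally ramified in the cyclic cubic field, and hence is unramified there. For $d=8$, the remark applies to $2\pm U$, whose product is $U'^2$, and to $2\mu\pm T$, by Equation \ref{identities}. So $V^2$ has even valuation at each prime of $L$ above $\ell$. This proves the claim.

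Outside $S$ the ramification is tame, and at each prime of $S$ the exponent of the conductor is bounded in terms of $d$. So $K$ has conductor $O(\delta)$. Different values of $\delta$ give different fields, and hence different points $P$. Only finitely many of these points are torsion. For the others, a character of order $d$ occurs in $E(K)\otimes\C$, and Kato's theorem applies.
\end{proof}

\section{Examples} \label{examples}

The hypotheses of Theorem \ref{many} are easy to meet. If $E$ has square discriminant and $j\neq1728$, then Conic \ref{conic12} has a rational point with $s=0$. So $N_{E,12}(X)\gg X^{1/2}$ for every curve with full rational 2-torsion and $j\neq1728$.

To get both orders at once, take an integer $n\geq3$ and the curve
\begin{equation*}
F_n:\ y^2=x(x+1)(x+n^2).
\end{equation*}
Its short Weierstrass form has $B=(n^2+1)(2n^2-1)(n^2-2)/27>0$. We also have $a=n^2+1>0$ and $\mu=-(n^4-6n^2+1)/(n^2+1)^2<0$, and Conic \ref{conic8} contains the point
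\begin{equation*}
(r,s)=\left(0,\ \frac{4n(n^2-1)}{n^4-6n^2+1}\right).
\end{equation*}
So each $F_n$ has $\gg X^{1/2}$ vanishing twists by even characters of order 8, and as many by even characters of order 12. These curves have infinitely many distinct $j$-invariants.

This is much more vanishing than expected. For semistable $E$ and $\varphi(d)=4$, Heuristic 9.3 of \cite{mr} predicts $O(X^{2\alpha_d+\epsilon})$ vanishing twists by even characters. Here $\alpha_d$ is an exponent which their data suggest can be taken to be 0. But $F_4$ is the semistable curve $y^2+xy+y=x^3+x^2-5x+2$ of conductor 15. For this curve and $d=8$ or $12$, the prediction is false with any $\alpha_d<1/4$.

Order 10 follows from order 5. Let $E'$ be the twist of $E_{50}$ by a real quadratic field $M$ with character $\psi$. If $\chi$ occurs in $E_{50}(K)\otimes\C$ for a cyclic quintic field $K$, then $\chi\psi$ is an even character of order 10 which occurs in $E'(KM)\otimes\C$. Theorem \ref{quintic} supplies infinitely many such $\chi$. The table collects what we have found.

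\begin{center}
\begin{tabular}{c|l|l}
$d$ & Curves & $N_{E,d}(X)$ \\
\hline
5 & $E_{50}$ & unbounded \\
8 & $F_n$, $n\geq3$ & $\gg X^{1/2}$ \\
10 & real quadratic twists of $E_{50}$ & unbounded \\
12 & $F_n$, $n\geq3$ & $\gg X^{1/2}$
\end{tabular}
\end{center}

\begin{theorem}
For every $d$ with $\varphi(d)=4$, there is an elliptic curve $E/\Q$ such that $L(E,\chi,1)=0$ for infinitely many even primitive Dirichlet characters $\chi$ of order $d$.
\end{theorem}

Thus none of the orders $5,8,10,12$ can be added to the finiteness conjecture \cite[Conjecture 10.1]{mr}. Mazur and Rubin also conjecture that $E(F)$ is finitely generated whenever $F$ is a real abelian field with only finitely many subfields of degree 2, 3 or 5. The exception for 5 is really needed. If $F$ is the compositum of all cyclic quintic fields, then $F$ is real and has no quadratic or cubic subfields. Yet by Theorem \ref{quintic}, infinitely many distinct characters occur in $E_{50}(F)\otimes\C$, so $E_{50}(F)$ has infinite rank.

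\end{document}
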